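# A short proof of the Christ–Karadzhov local solvability theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christ and Karadzhov determined when $-X^2-Y^2+ia(x)[X,Y]$ is locally solvable, where $X=\partial_x$ and $Y=\partial_y+x^k\partial_t$. We give a short proof of their full theorem. It uses virial identities at one well-chosen sequence of frequencies, in place of eigenvalue expansions and estimates for the measure of exceptional sets.

## 1. Introduction

Let $k\ge1$ be an integer, let $a\in C^\infty(\mathbb R)$ be real valued, and put $\alpha=a(0)$. On $\mathbb R^3$ consider
$$L=-X^2-Y^2+ia(x)[X,Y],\qquad X=\partial_x,\quad Y=\partial_y+x^k\partial_t .$$
We call $L$ *locally solvable at $0$* if $0$ has an open neighborhood $U$ such that $Lu=v$ has a solution $u\in\mathcal D'(U)$ for every $v\in C_c^\infty(U)$.

**Theorem** (Christ–Karadzhov [CK, Theorem 1.1]). *The operator $L$ fails to be locally solvable at $0$ if and only if all of the following hold:*

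- **(A)** *$\alpha$ is an odd integer;*
- **(B)** *$(k-1)(\alpha^2-1)=0$;*
- **(C)** *$a^{(m)}(0)=0$ for every $m\ge1$.*

Thus the exceptional values of $\alpha$ are $\pm1,\pm3,\dots$ when $k=1$, and $\pm1$ when $k>1$.

### Previous work

For $k=1$ and constant $a$, these are the Folland–Stein operators [FS], and the result is classical. Müller treated $k=2$ with constant $a$ (see [CK, §1]). Related operators in two variables were studied in [CKM] by the methods of [CK].

The only earlier proof of the full theorem known to us is that of [CK]. It isolates a small eigenvalue of an ordinary differential operator and proves that it depends smoothly on two parameters, up to a singular limit. It then computes the second perturbation coefficient and bounds the measure of the set of frequencies where the eigenvalue is very small.

### What is new

The statement is unchanged. The proof is simplified in three places.

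1. **One frequency per test function.** If the a priori estimate fails, we evaluate each offending test function at a frequency where its partial Fourier transform is largest. This removes the exceptional sets, the sublevel-set estimates and the uncertainty principle [CK, Lemmas 2.1, 3.11, 3.12, 4.3, 5.6].
2. **No spectral theory in the singular limit.** Proposition 2, proved by integration by parts, replaces the eigenvalue analysis of [CK, §§3–4], including the Hermite function computation. It also explains the factor $(k-1)(\alpha^2-1)$. The authors of [CK] remark that they have no simple explanation for the nonvanishing of the corresponding coefficient.
3. **One construction for nonsolvability.** A single explicit formula handles all nonsolvable cases, with no oscillatory integrals.

We keep from [CK] the partial Fourier transform, the two rescalings, and the idea of treating bounded parameters by analytic continuation to large ones. Combining virial and Hellmann–Feynman identities is a familiar device in quantum mechanics [SD]. Identity (2) below, with monomial weights and no error term, also appears in [CKM, Lemma 4.1]. Section 5 follows Hörmander's complex phase method [H, Chapter VI].

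No result of [CK] or [CKM] is used. Beyond basic analysis, we need textbook spectral theory and Hörmander's necessary inequality, which are stated where they are used.

### Conventions

The map $(y,t)\mapsto(-y,-t)$ replaces $a$ by $-a$, so we assume $\alpha\ge0$. Only the germ of $a$ matters, so we assume that $a-\alpha$ has compact support, and that $a\ge\alpha/2$ everywhere if $\alpha>0$. If (C) fails, there are $m\ge1$ and $\gamma\neq0$ such that, on all of $\mathbb R$,
$$a(x)=\alpha+\gamma x^m+O(|x|^{m+1}),\qquad a'(x)=m\gamma x^{m-1}+O(|x|^m).$$
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\mathbb R)$, and $\mathcal S$ for the Schwartz space. Positive constants $c,C$ are independent of the index $j$ and the parameter $\lambda$ used below.

## 2. Two identities

For $\xi=(\eta,\tau)\in\mathbb R^2$ let $\hat u(x,\xi)=\iint u(x,y,t)e^{-i(\eta y+\tau t)}\,dy\,dt$. Then $\widehat{Lu}=A_\xi\hat u$, where
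$$A_\xi=-\partial_x^2+V,\qquad V=q^2-aq',\qquad q=\eta+\tau x^k .$$
Given $f\in\mathcal S$ with $\|f\|=1$, we write $\langle F\rangle=\int F|f|^2$.

**Lemma 1.** *Let $e=-f''+Vf$, and let $g$ be a real polynomial or a real function in $C_c^\infty$. Then*
$$\int g|f'|^2+\langle gV-\tfrac12g''\rangle=\operatorname{Re}(ge,f),\tag{1}$$
$$\langle gV'+2g'V-\tfrac12g'''\rangle=\operatorname{Re}(2ge'+3g'e,f).\tag{2}$$

*Proof.* We have
$$\tfrac12(|f|^2)''=|f'|^2+V|f|^2-\operatorname{Re}(e\bar f),\qquad (|f'|^2)'=V(|f|^2)'-2\operatorname{Re}(e\bar f').$$
Integrate both equations against $g$. The first gives (1). The second gives $\langle(gV)'\rangle-\int g'|f'|^2=2\operatorname{Re}((ge)',f)$. Adding (1), with $g'$ in place of $g$, yields (2). ∎

For $g=x$, the function averaged in (2) is
$$xV'+2V=(k+1)(2q^2-aq')-2k\eta q-k\tau x^ka',\tag{3}$$
because $xq'=k(q-\eta)$ and $xq''=(k-1)q'$.

For real $z\ne0$, *rescaling by $z$* means the unitary map $f(x)\mapsto|z|^{1/2}f(zs)$. It turns $z^2A_\xi$ and $z^2(2q^2-aq')$ into the same expressions in the variable $s$, with the substitution
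$$(\eta,\ \tau,\ a(x))\longmapsto(z\eta,\ z^{k+1}\tau,\ a(zs)).\tag{4}$$

## 3. The singular limit

**Proposition 2.** *Assume $\alpha>0$. Let $\lambda_j\to+\infty$ and $z_j\to0$ be real sequences, with $z_j=0$ allowed. Put*
$$p=s^k-1,\qquad b_j=a(z_js)p',\qquad V_j=\lambda_j^2p^2-\lambda_jb_j .$$
*Let $f_j\in\mathcal S$ be unit vectors such that $\lambda_j^N(-f_j''+V_jf_j)\to0$ in $\mathcal S$ for every $N$. Then, with averages taken against $|f_j|^2$:*

*(i) For every integer $\ell\ge0$, $\langle|s-1|^\ell\rangle=O(\lambda_j^{-\ell/2})$. In particular $\langle s^\ell\rangle\to1$.*

*(ii) $\langle2\lambda_j^2p^2-\lambda_jb_j\rangle\to\frac18(k-1)(1-\alpha^2)$.*

*Proof.* We omit the index $j$.

(i) Put $\sigma=\lambda^{1/2}(s-1)$. If $k$ is even and $s\le-\frac12$, then $V/\lambda\ge-b\ge c$. In all other cases $|p|\ge c|s-1|(1+|s|)^{k-1}$, so
$$V/\lambda\ge(1+|s|)^{k-1}(c^2\sigma^2-C).$$
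Hence there is a fixed $K$ such that $V/\lambda\ge c$ for $|\sigma|\ge K$, and $V/\lambda\ge-C$ for $|\sigma|\le K$. It follows that $\sigma^{2\ell}V/\lambda\ge c\sigma^{2\ell}-C_\ell$ everywhere.

For $\ell\ge1$, apply (1) with $g=\sigma^{2\ell}$ and discard the first term:
$$c\langle\sigma^{2\ell}\rangle\le C_\ell+\ell(2\ell-1)\langle\sigma^{2\ell-2}\rangle+o(1).$$
By induction every even moment of $\sigma$ is bounded. The Cauchy–Schwarz inequality now gives (i).

(ii) We choose $g$ so that the function averaged in (2) nearly equals $2\lambda^2p^2-\lambda b$. With $Bg=b'g+2bg'$, that function is
$$Dg=2\lambda^2p(pg)'-\lambda Bg-\tfrac12g'''.$$
On $s>0$ define
$$g_0=\frac1p\int_1^sp,\qquad g_1=\frac1p\int_1^s\frac{Bg_0-b}{2p}.$$
The only positive zero of $p$ is the simple zero at $1$, so $g_0$ is smooth. With $h=s-1$,
$$g_0=\frac{\frac12h+\frac{k-1}6h^2+\frac{(k-1)(k-2)}{24}h^3+\cdots}{1+\frac{k-1}2h+\frac{(k-1)(k-2)}6h^2+\cdots}
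=\frac h2-\frac{k-1}{12}h^2+\frac{k-1}{24}h^3+\cdots.\tag{5}$$
In particular $Bg_0-b$ vanishes at $s=1$, so $g_1$ is smooth jointly in $(s,z)$.

Fix a real $\chi\in C_c^\infty(0,\infty)$ equal to $1$ near $1$, and set
$$g=\chi\,(g_0+\lambda^{-1}g_1),\qquad R=2\lambda^2p^2-\lambda b-Dg .$$
By (2), $\langle Dg\rangle\to0$, so it suffices to find the limit of $\langle R\rangle$. On a fixed neighborhood of $1$, the terms of order $\lambda^2$ and $\lambda$ cancel by construction, leaving
$$R=Bg_1+\tfrac12g_0'''+\tfrac1{2\lambda}g_1'''.$$
Everywhere, $|R|\le C\lambda^2(1+|s|)^{2k}$. Therefore
$$|R(s)-R(1)|\le C|s-1|+C\lambda^2|s-1|^{2k+4}\qquad(s\in\mathbb R),$$
and (i) gives $\langle R\rangle-R(1)\to0$. The required limit is thus $Bg_1(1)+\frac12g_0'''(1)$, evaluated at $z=0$.

At $z=0$ we have $b=\alpha p'$, so for any smooth function $G$,
$$BG=\alpha\big((pG)''-pG''\big).$$
Since $(pg_0)''=p'$, this gives $Bg_0-b=-\alpha pg_0''$. Hence $(pg_1)'=-\frac\alpha2g_0''$, and
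$$Bg_1(1)=\alpha(pg_1)''(1)=-\tfrac12\alpha^2g_0'''(1).$$
The limit is therefore $\frac12(1-\alpha^2)g_0'''(1)$. By (5), $g_0'''(1)=(k-1)/4$. ∎

For $\alpha=2n+1$ the limit in (ii) is $-(k-1)n(n+1)/2$, which is minus the coefficient $\Lambda_2$ of [CK, Lemma 4.1].

## 4. Nonsolvability implies (A), (B) and (C)

Assume that $L$ is not locally solvable at $0$.

### Step 1. Choosing the frequencies

Let $U_j=(-1/j,1/j)^3$. For test functions put $\|u\|_*=\max_\xi\|\hat u(\cdot,\xi)\|$. Suppose that for some $j$,
$$\|u\|_*\le j\|Lu\|_{C^j}\qquad\text{for all }u\in C_c^\infty(U_j).\tag{6}$$
For fixed $v\in C_c^\infty(U_j)$, Plancherel's theorem gives $|\int v\bar u|\le C_v\|u\|_*$. So $\overline{Lu}\mapsto\int v\bar u$ is a well-defined linear functional, bounded in the $C^j$ norm. Since $L$ is formally self-adjoint, a Hahn–Banach extension of this functional is a distribution $T$ with $LT=v$ in $U_j$. This contradicts our assumption.

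Thus (6) fails for every $j$, and we can choose $u_j\in C_c^\infty(U_j)$ with
$$\|u_j\|_*=1,\qquad\|Lu_j\|_{C^j}<1/j.$$
Choose $\xi_j=(\eta_j,\tau_j)$ such that $f_j=\hat u_j(\cdot,\xi_j)$ has norm $1$.

Call a sequence *negligible*, written $\approx0$, if it is $o((1+|\xi_j|)^{-N})$ for every $N\ge0$. Put $E_j=\widehat{Lu_j}$. For fixed multi-indices $\beta,\delta$,
$$\sup|\xi^\beta\partial_{x,\xi}^\delta E_j|\le C\|Lu_j\|_{C^{|\beta|+|\delta|}}\to0 .$$
So $E_j$ and each of its derivatives are negligible, uniformly for $x\in\mathbb R$ and $|\xi-\xi_j|\le1$. They are supported in $|x|\le 1/j$.

We also have Bernstein's inequality
$$\|\nabla_\xi\hat u_j(\cdot,\xi)\|\le C/j\qquad(\xi\in\mathbb R^2).\tag{7}$$
Indeed, fix $\theta\in C_c^\infty(\mathbb R)$ with $\theta(y)=y$ on $[-1,1]$. Then $yu_j=j^{-1}\theta(jy)u_j$. Multiplication by $\theta(jy)$ acts on $\hat u_j$ as convolution in $\eta$ with a kernel whose $L^1$ norm is independent of $j$. So $\|yu_j\|_*\le C/j$, and the same argument applies to $tu_j$.

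Now differentiate $A_\xi\hat u_j=E_j$ in $\xi$, set $\xi=\xi_j$, and pair with $f_j$. With averages taken against $|f_j|^2$,
$$\langle\nabla_\xi V\rangle=(\nabla_\xi E_j,f_j)-(\nabla_\xi\hat u_j,E_j)\approx0 .$$
Since $\partial_\eta V=2q$ and $(\eta\partial_\eta+\tau\partial_\tau)V=2q^2-aq'$, we obtain the first two of the relations
$$\langle q\rangle\approx0,\qquad\langle2q^2-aq'\rangle\approx0,\qquad\tau_j\langle x^ka'\rangle\approx0 .\tag{8}$$
The third follows from them by (2) and (3).

### Step 2. Locating the frequencies

The supports of the $f_j$ shrink to $0$, so $\|f_j'\|\to\infty$ by Poincaré's inequality. By (1) with $g=1$, $\|f_j'\|^2+\langle V\rangle\approx0$. In particular, for large $j$ the potential $V$ is negative somewhere.

Put $\mathcal E_j=\|f_j'\|^2+\|qf_j\|^2$, so that $\mathcal E_j\to\infty$. The same identity and an integration by parts give
$$\mathcal E_j+o(1)=\langle aq'\rangle=-\langle a'q\rangle-2\operatorname{Re}(af_j',qf_j)\le C\mathcal E_j^{1/2}+(\alpha+o(1))\mathcal E_j .$$
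Hence $\alpha\ge1$, and so $a\ge\frac12$ by our conventions. The first equality also gives $\mathcal E_j\le C|\tau_j|+o(1)$. Therefore
$$|\tau_j|\to\infty,\qquad|\eta_j|\le\|qf_j\|+j^{-k}|\tau_j|=o(|\tau_j|).$$
So negligible now means $O(|\tau_j|^{-N})$ for every $N$.

Since $V$ is negative somewhere, $\tau_j>0$ if $k$ is odd. If $k=1$, the harmonic oscillator $-\partial_x^2+q^2$ has spectrum $\{\tau_j,3\tau_j,5\tau_j,\dots\}$, so
$$\tau_j\operatorname{dist}(\alpha,\{1,3,5,\dots\})\le\|A_{\xi_j}f_j\|+\tau_j\|(a-\alpha)f_j\|=o(\tau_j).$$
This proves (A) for $k=1$. For $k>1$, (A) follows from (B). It remains to prove (B) and (C).

For either parity of $k$, there are real numbers $r_j\to0$ with $r_j^{k+1}\tau_j=1$. Put $w_j=r_j\eta_j$. By (4), rescaling by $r_j$ turns $r_j^2A_{(w/r_j,\tau_j)}$ into
$$H_j(w)=-\partial_s^2+(w+s^k)^2-ka(r_js)s^{k-1}.$$
If $k$ is odd, choose the sign of $r_j$ so that $w_j\le0$. If $k$ is even, then for $w\ge0$ the potential of $H_j(w)$ is at least
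$$w^2+s^{2k}-C|s|^{k-1}\ge w^2-C'.\tag{9}$$
As the potential is negative somewhere when $w=w_j$, the sequence $w_j$ is again bounded above. After passing to a subsequence, either $w_j\to-\infty$ or $w_j\to w_*\in\mathbb R$.

### Step 3. The case $w_j\to-\infty$

Put $z_j=r_j|w_j|^{1/k}$ and $\lambda_j=|w_j|^{(k+1)/k}$. Then
$$(z_j\eta_j,\ z_j^{k+1}\tau_j)=(-\lambda_j,\lambda_j),\qquad z_j^k=-\eta_j/\tau_j\to0 .$$
For large $j$, both $\lambda_j$ and $|z_j|^{-1}$ are at most $|\tau_j|$, so their powers preserve negligibility. By (4), the functions $f_j$ rescaled by $z_j$ satisfy the hypotheses of Proposition 2.

The second relation in (8) gives $\langle2\lambda_j^2p^2-\lambda_jb_j\rangle\to0$. Part (ii) of the proposition now yields (B).

If (C) fails, then part (i), with $s=x/z_j$, gives
$$z_j^{-(k+m-1)}\langle x^ka'\rangle=m\gamma\langle s^{k+m-1}\rangle+O(|z_j|)\langle|s|^{k+m}\rangle\longrightarrow m\gamma\ne0 .$$
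This contradicts the third relation in (8). So (C) holds.

### Step 4. The case $w_j\to w_*$

We continue analytically to $w=-\infty$ and use Proposition 2 again. Let
$$H(w)=-\partial_s^2+(w+s^k)^2-k\alpha s^{k-1}.$$
We use two textbook facts.

- A one-dimensional Schrödinger operator with a real polynomial potential tending to $+\infty$ at both ends is essentially self-adjoint on $C_c^\infty$. It has compact resolvent, simple eigenvalues and eigenfunctions in $\mathcal S$ [BS, Chapter 2].
- Rellich's theorem: suppose a holomorphic family of operators has a fixed domain and compact resolvent, and is self-adjoint for real parameter values. Then its eigenvalues and unit eigenvectors can be parametrized analytically along the real axis [K, Theorem VII.3.9].

**The small eigenvalue.** The potential of $H(w_*)$ is at least $\frac12s^{2k}-C$, so
$$\|s^kf\|^2\le 2\|H(w_*)f\|\,\|f\|+C\|f\|^2 .$$
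For bounded complex $w$, the operator $H_j(w)-H(w_*)$ is multiplication by a function bounded by $C(|r_j|+|w-w_*|)(1+|s|^k)$. Likewise $H_j(w)-H(w)$ is multiplication by a function bounded by $C|r_j||s|^k$. So all these operators have the same domain. As bounded maps from that domain to $L^2$, they are holomorphic in $w$, and $H_j(w)\to H(w)$ uniformly.

Let $I_j=[w_j-|r_j|,\,w_j+|r_j|]$, which corresponds to $|\eta-\eta_j|\le1$. By (7), $\|\hat u_j(\cdot,\eta,\tau_j)\|\ge\frac12$ there for large $j$. The spectral theorem gives
$$\sup_{w\in I_j}\operatorname{dist}(0,\operatorname{spec}H_j(w))\approx0 .\tag{10}$$
Hence $0$ is an eigenvalue of $H(w_*)$. Otherwise a Neumann series would bound $H_j(w_j)^{-1}$ uniformly.

Let $\phi_*$ be a corresponding eigenvector, and let $\Gamma$ be a small circle about $0$ separating it from the rest of the spectrum. For large $j$, and $w$ in a small fixed complex disc $\Delta$ about $w_*$, the Riesz projection
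$$\Pi_j(w)=\frac1{2\pi i}\oint_\Gamma(\nu-H_j(w))^{-1}\,d\nu$$
is holomorphic in $w$ and close to the projection onto $\phi_*$. It therefore has rank one. So $H_j(w)$ has exactly one spectral point $\mu_j(w)$ inside $\Gamma$, with eigenvector $\phi_j(w)=\Pi_j(w)\phi_*$. Both are holomorphic on $\Delta$. They converge uniformly to the corresponding eigenvalue $\mu(w)$ and eigenvector $\phi(w)\neq0$ of $H(w)$. By (10), $\sup_{I_j}|\mu_j|\approx0$.

We use the following observation twice.

> $(*)$ If holomorphic functions $G_j$ converge uniformly on $\Delta$ to $G$, and $\sup_{I_j}|G_j|\approx0$, then $G\equiv0$.

Indeed, $G(w_*)=0$. For $\ell\ge1$, the $\ell$-th difference quotient of $G_j$ at $w_j$ with step $r_j/\ell$ is negligible. It is also an average of $G_j^{(\ell)}$ over $I_j$, so it tends to $G^{(\ell)}(w_*)$. Thus all derivatives of $G$ vanish at $w_*$.

**Proof of (B).** By $(*)$, $\mu\equiv0$. By Rellich's theorem, $H(w)$ has a unit null vector $\varphi_w\in\mathcal S$ for every real $w$, and $w\mapsto\varphi_w$ is continuous in $L^2$. For real $w'\ne w$,
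$$0=\big((H(w')-H(w))\varphi_{w'},\varphi_w\big)=(w'-w)\big(\varphi_{w'},(w'+w+2s^k)\varphi_w\big).$$
Divide by $w'-w$ and let $w'\to w$. With $q=w+s^k$ and averages taken against $|\varphi_w|^2$, we get $\langle q\rangle=0$. Identities (2) and (3), for the constant coefficient $\alpha$, then give $\langle2q^2-\alpha q'\rangle=0$.

Let $w\to-\infty$ along a sequence, and rescale $\varphi_w$ by $|w|^{1/k}$. Proposition 2 applies with the constant coefficient $\alpha$ (that is, $z_j=0$) and $\lambda=|w|^{(k+1)/k}$. Part (ii) gives (B). Part (i) shows that, for each fixed $\ell$,
$$\int s^\ell|\varphi_w|^2\,ds>0\quad\text{for some real }w.\tag{11}$$

**Proof of (C).** The bound (9) also holds for $H(w)$, which has a null vector for every real $w$. So $k$ is odd. By (A) and (B), $\alpha=2n+1$ for an integer $n\ge0$, with $n=0$ if $k>1$. Let $P_n$ be the $n$-th Hermite polynomial, for the weight $e^{-s^2}$, and set
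$$\psi_w(s)=P_n(s+w)\exp\Big(-ws-\frac{s^{k+1}}{k+1}\Big).$$
This is an entire function of $w$ with values in $\mathcal S$, and $H(w)\psi_w=0$. For $n=0$ this follows from $\psi_w'=-(w+s^k)\psi_w$. For $k=1$ it is Hermite's equation.

Suppose that (C) fails. Integrating by parts, for $w\in\Delta$,
$$G_j(w):=r_j^{-m}\mu_j(w)\int\phi_j(w)\psi_w\,ds=-k\int\frac{a(r_js)-\alpha}{r_j^m}\,s^{k-1}\phi_j(w)\psi_w\,ds .$$
The first expression is uniformly negligible on $I_j$. The second converges uniformly on $\Delta$ to
$$-k\gamma\int s^{k+m-1}\phi(w)\psi_w\,ds .$$
By $(*)$ this limit vanishes. For real $w\in\Delta$, the vector $\phi(w)$ is a nonzero multiple of $\psi_w$, because eigenvalues are simple. So the entire function $w\mapsto\int s^{k+m-1}\psi_w^2\,ds$ vanishes on an interval, and hence everywhere. For real $w$, $\psi_w$ is real and $\varphi_w$ is a multiple of it, so this contradicts (11). Thus (C) holds. ∎

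**Remark.** We have shown that (6) holds for some $j$ unless (A), (B) and (C) all hold. Applying (6) to $(1-\partial_y^2-\partial_t^2)u$ gives $\|u\|_{L^2(\mathbb R^3)}\le C\|Lu\|_{C^{j+2}}$. So, as in [CK], one also obtains local distribution solutions for all $L^2$ data.

## 5. Conditions (A), (B) and (C) imply nonsolvability

Hörmander's necessary condition [H, Lemma 6.1.2] says the following. If $L$ is locally solvable at $0$, there are a neighborhood $U$ of $0$ and constants $C,N$ such that $|\int v\bar u|\le C\|v\|_{C^N}\|L^*u\|_{C^N}$ for all $u,v\in C_c^\infty(U)$. Since $L^*=L$, this gives
$$\|u\|_{L^2(\mathbb R^3)}^2\le C\|u\|_{C^N}\|Lu\|_{C^N}\qquad(u\in C_c^\infty(U)).\tag{12}$$

Assume (A), (B) and (C). Then $\alpha=2n+1$ with $n\ge0$, and $n=0$ if $k>1$. For a constant $\beta$, let $L_\beta$ be the operator with $a\equiv\beta$. Put $Z=X+iY$ and $\bar Z=X-iY$, so that $L_1=-Z\bar Z$. If $k=1$, then $[\bar Z,Z]=2i\partial_t$ commutes with $Z$, which gives $L_{\beta+2}Z=ZL_\beta$. So in all our cases
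$$L_\alpha Z^n=Z^nL_1=-Z^{n+1}\bar Z.\tag{13}$$

The vector field $\bar Z$ annihilates the functions
$$\zeta=x-1-iy,\qquad\Psi=Q(x)+i(y-t),\qquad\text{where }Q(x)=\int_1^x(s^k-1)\,ds .$$
It therefore annihilates $\Phi=\Psi-\Psi^2-\frac14\zeta^2$. All three functions vanish at $p_0=(1,0,0)$. Since $Q(x)=\frac k2(x-1)^2+O(|x-1|^3)$, on a small ball about $p_0$ we have
$$\operatorname{Re}\Phi=Q-Q^2-\tfrac14(x-1)^2+\tfrac14y^2+(y-t)^2\ge c\,|(x,y,t)-p_0|^2 .$$
Fix a smooth cutoff $\chi$ supported in this ball and equal to $1$ near $p_0$. For large $\lambda$ set
$$v_\lambda=\chi\,Z^n(\zeta^ne^{-\lambda\Phi}).$$
These functions have three properties.

- Each $C^N$ norm of $v_\lambda$ is $O(\lambda^{N+n})$.
- Since $Z\zeta=2$, we have $v_\lambda(p_0)=2^nn!$. Together with the $C^1$ bound, this gives $\|v_\lambda\|_{L^2}^2\ge c\lambda^{-3(n+1)}$.
- By (13), $L_\alpha v_\lambda$ is supported in $\operatorname{supp}\nabla\chi$, where $\operatorname{Re}\Phi$ has a positive lower bound. So each of its $C^N$ norms is $O(e^{-c\lambda})$.

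Finally put
$$u_\lambda(x,y,t)=v_\lambda(\lambda x,\lambda y,\lambda^{k+1}t).$$
This function is supported within $O(1/\lambda)$ of the origin. The dilation changes the norms above by at most powers of $\lambda$, and $L_\alpha$ is homogeneous of degree $2$ under it. By (C), $a-\alpha$ and each of its derivatives are $O(\lambda^{-M})$ on the support of $u_\lambda$, for every $M$. Hence
$$Lu_\lambda=L_\alpha u_\lambda+ik(a-\alpha)x^{k-1}\partial_tu_\lambda$$
is $O(\lambda^{-M})$ in $C^N$, for all $M$ and $N$.

For $u=u_\lambda$, the right side of (12) thus decays faster than every power of $\lambda$, while the left side is bounded below by a fixed power. So (12) fails, and $L$ is not locally solvable at $0$. This completes the proof of the theorem. ∎
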